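\documentclass{amsart}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Av}{\operatorname{Av}}

\title{The smoothing rate of the weak K\"ahler--Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the K\"ahler--Ricci flow starting from a closed positive current in terms of the mass of this current on small balls. For a $C^\alpha$ initial potential we obtain $\omega_t\le Ct^{1-2/\alpha}\omega$ in place of the known $\omega_t\le e^{C/t}\omega$. The exponent and the waiting time in our estimate are optimal.
\end{abstract}

\maketitle

\section*{Introduction}

We want to find out how fast the K\"ahler--Ricci flow smooths out a singular metric. Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$ and let $T=\omega+dd^c\varphi_0$ be a positive current. We use the normalization $dd^c=\frac i2\partial\bar\partial$, $\Ric(\omega)=-dd^c\log\omega^n$, and put $\theta_t=\omega-t\Ric(\omega)$. The flow $\partial_t\omega_t=-\Ric(\omega_t)$ starting from $T$ is given by $\omega_t=\theta_t+dd^c\varphi_t$, where
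\begin{equation}\label{flow}
\dot\varphi_t=\log\frac{(\theta_t+dd^c\varphi_t)^n}{\omega^n}.
\end{equation}
If $T$ is a K\"ahler form, a smooth solution exists as long as $\theta_t>0$ \cite{Cao,TZ}. In general one takes smooth strictly $\omega$-plurisubharmonic $\varphi^j_0$ decreasing to $\varphi_0$ \cite{D,BK} and sets $\varphi_t=\lim\varphi^j_t$. This decreasing limit does not depend on the chosen sequence \cite{GZ,DL}.

Write $\Av_B$ for the average over $B$ and
\[
\mu_T(r)=\sup_{x\in X}\ r^2\,\frac{\int_{B(x,r)}T\wedge\omega^{n-1}}{\int_{B(x,r)}\omega^n},
\qquad
m=\sup_X\varphi_0-\inf_{x\in X}\Av_{B(x,r)}\varphi_0 .
\]
The number $m$ is always finite and does not exceed the oscillation of $\varphi_0$. Our main result is the following estimate.

\begin{theorem}\label{main}
For $0<\delta<1$ there are positive $t_0$ and $C$, depending only on $X$, $\omega$ and $\delta$, such that if $0<t\le t_0$, $r>0$ and
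\[
\mu_T(r)\le(1-\delta)t,
\]
then
\begin{equation}\label{est}
e^{-C(1+m)}\,t\,\omega\ \le\ \omega_t\ \le\ e^{C(1+m)}\,\frac t{r^2}\,\omega .
\end{equation}
\end{theorem}

If $T$ has zero Lelong numbers, then $\mu_T(r)\to0$ as $r\to0$, so the theorem applies at every small time. For H\"older potentials it takes the following form. (We write $C^\alpha$ for $C^{0,\alpha}$ if $\alpha\le1$, and for $C^{1,\alpha-1}$ if $\alpha>1$.)

\begin{corollary}
Let $0<\alpha<2$. If $\varphi_0\in C^\alpha$, then for small $t$
\begin{equation}\label{hol}
C^{-1}t\,\omega\le\omega_t\le C\,t^{1-2/\alpha}\,\omega .
\end{equation}
Conversely, if $\varphi_0$ is bounded and the upper bound in \eqref{hol} holds for all small $t$, then $\varphi_0\in C^\beta$ for every $\beta<\alpha$.
\end{corollary}

Thus a bounded potential is smoothed at a polynomial rate exactly when it is H\"older continuous. By \cite{K} this covers every bounded potential whose Monge--Amp\`ere measure has a density in $L^p$, $p>1$. The curvature of $\omega_t$ is then polynomially bounded too, since by \cite{ShW} a bound $N^{-1}\omega\le\omega_s\le N\omega$ for $t/2\le s\le t$ controls it by a fixed power of $N/t$. If $T$ itself has coefficients in $L^p$, $p>n$, then $\mu_T(r)\le Cr^{2-2n/p}$ and we get $\omega_t\le Ct^{-n/(p-n)}\omega$.

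That the flow smooths out singular data was shown, in increasing generality, in \cite{CTZ,ST,GZ,DL}; see also \cite{SzT}. For bounded potentials the resulting estimate is $\omega_t\le e^{C/t}\omega$, and to our knowledge no polynomial bound was available for general H\"older potentials when $n\ge2$. The exponential bound is contained in Theorem \ref{main}, because $\mu_T(r)\le C/\log(1/r)$ for bounded $\varphi_0$. For $n=1$ the flow is the logarithmic fast diffusion equation, and a sharp $L^1$--$L^\infty$ estimate with the optimal waiting time was proved by Topping and Yin \cite{TY}. Theorem \ref{main} is a counterpart of their result in every dimension. The new part of \eqref{est} is the upper bound. The lower one comes from the usual parabolic Schwarz lemma.

The upper bound is optimal up to a logarithm for every bounded potential:

\begin{theorem}\label{conv}
Assume that $\varphi_0$ is bounded and that $t,r$ are small. If $\omega_t\le\Lambda\omega$, then
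\[
\mu_T(r)\le C\Big(\Lambda r^2+t\log\frac1{rt}\Big),
\]
where $C$ depends only on $X$, $\omega$ and the oscillation of $\varphi_0$.
\end{theorem}

The factor $1-\delta$ in Theorem \ref{main} cannot be replaced by $1+\delta$. Indeed, let $\sigma$ be a section of a Hermitian line bundle defining a smooth divisor, and let $\varphi_0=c\log|\sigma|^2$ with small $c>0$. Then $\mu_T(r)\to c$ as $r\to0$. For $t\le c$ and $0<\eta<1$ the function
\[
(c-t)\log(|\sigma|^2+\eta)+Ct
\]
is a supersolution of \eqref{flow}, with $C$ independent of $\eta$, since its complex Hessian is bounded above by $C'\omega$ plus a rank one form of size $C'/(|\sigma|^2+\eta)$. Hence $\varphi_t$ is unbounded for $t<c$.

Unlike the estimate of \cite{TY}, ours has no purely local version in higher dimensions. The locally Lipschitz function $2(1+|z_1|^2)|z_2|$ from \cite{B} is a time-independent weak solution of $\dot u=\log\det(u_{j\bar k})$, and its Laplacian is unbounded. We do not know whether the dependence on $m$ in \eqref{est} is necessary.

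In the proof we compare $\varphi_t$ with the flow $\psi_t$ starting from a regularization of $\varphi_0$ at scale $r$. The main point is to show that the two differ by $O(t)$ rather than $O(t\log(1/r))$. As in \cite{GZ} we do this with a subsolution interpolating between the initial and the final time. Ours involves in addition a time average of $\psi_t$ and a sum of averages of $\varphi_0$ over all scales below $r$. Using averages as subsolutions, and their differences as substitutes for the Laplacian, is a technique of Bedford and Taylor \cite{BT}; see also \cite{BD}.

\section*{Proof of Theorem \ref{main}}

Constants $C,C_1,C_2,\dots$ depend only on $X$, $\omega$, $\delta$, and $C$ may change from line to line. We keep $t$ fixed and call the time variable $s$. Traces without a subscript are taken with respect to $\omega$. Set
\[
\ep=\frac\delta6,\quad t_1=(1-\ep)t,\quad
\gamma=\frac{(1+\ep)(1-\delta)}{1-\ep}\,t,\quad
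\Lambda=\frac t{r^2},\quad M=1+m .
\]
Since $(1+2\ep)(1+\ep)(1-6\ep)\le(1-\ep)^2$, we have
\begin{equation}\label{gam}
(1+2\ep)\gamma\le t_1 .
\end{equation}
We take $t_0\le1$ so small that $\omega/2\le\theta_s\le2\omega$ for $0\le s\le t_0$.

\medskip
We begin with an a priori estimate for smooth solutions. Assume that $\varphi_0$, $\psi_0$ and $v$ are smooth and strictly $\omega$-plurisubharmonic, and that with $\omega_v=\omega+dd^cv$
\begin{gather}
|\psi_0|\le C_1M,\qquad \omega+dd^c\psi_0\le C_1\Lambda\omega,\qquad |v-\psi_0|\le C_1Mt,\label{h1}\\
-C_1Mt\le\psi_0-\varphi_0\le\gamma\log\big(1+\Lambda^{-1}\tr\omega_v\big)+C_1Mt.\label{h2}
\end{gather}
We claim that then \eqref{est} holds.

Let $\Box=\partial_s-\tr_{\omega_s}dd^c$. Along any smooth K\"ahler--Ricci flow one has the parabolic Aubin--Yau and Schwarz inequalities (see \cite{SW})
\[
\Box\log\tr\omega_s\le B\tr_{\omega_s}\omega,\qquad
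\Box\log\tr_{\omega_s}\omega\le B\tr_{\omega_s}\omega,
\]
where $B\ge 0$ depends only on the curvature of $\omega$. If $\lambda_p$ are the eigenvalues of $\omega_s$ with respect to $\omega$, then
\[
\Box\varphi_s=\log\frac{\omega_s^n}{\omega^n}-n+\tr_{\omega_s}\theta_s
\ge\sum_p\Big(\log\lambda_p+\frac1{2\lambda_p}\Big)-n
\ge\frac14\tr_{\omega_s}\omega-C .
\]
With $A=4B+4$, the functions
\[
Q=\log\tr\omega_s-A\varphi_s,\qquad P=\log\tr_{\omega_s}\omega-A\varphi_s
\]
therefore satisfy
\begin{equation}\label{QP}
\Box Q\le C,\qquad \Box P\le C-\tr_{\omega_s}\omega .
\end{equation}

Let $\psi_s$ be the solution of \eqref{flow} starting from $\psi_0$, and let $\chi_s=\theta_s+dd^c\psi_s$. By the maximum principle, for $0\le s\le t$,
\begin{equation}\label{up}
|\psi_s|\le CM,\qquad \varphi_s\le\psi_s+C_1Mt .
\end{equation}
The first inequality in \eqref{QP}, applied to the flow $\psi_s$, now gives
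\begin{equation}\label{L}
\chi_s\le L\omega,\qquad L:=e^{C_2M}\Lambda .
\end{equation}

The key step is the lower bound
\begin{equation}\label{low}
\varphi_{t_1}\ge\psi_{t_1}-CMt .
\end{equation}
For $0\le s\le t_1$ put $a=s/t_1$, $b=\ep a(1-a)$ and
\[
\Psi_s=\Big(1-a-\frac32b\Big)\varphi_0+bv+b\bar\psi+\Big(a-\frac b2\Big)\psi_{t_1},
\qquad
\bar\psi=\frac1{t_1}\int_0^{t_1}\psi_\tau\,d\tau .
\]
Then $\Psi_0=\varphi_0$ and $\Psi_{t_1}=\psi_{t_1}$. The four coefficients are nonnegative and add up to $1$. Moreover $bt_1/2+(a-b/2)t_1=s$, and $\theta_s$ is affine in $s$. Hence $\theta_s+dd^c\Psi_s$ is the same convex combination of the positive forms $\omega_0$, $\omega_v$, $t_1^{-1}\int_0^{t_1}\chi_\tau d\tau$ and $\chi_{t_1}$. In particular
\begin{equation}\label{pos}
\theta_s+dd^c\Psi_s\ge b\Big(\omega_v+\frac1{t_1}\int_0^{t_1}\chi_\tau\,d\tau\Big).
\end{equation}
With $b'=\ep(1-2a)$ we have
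\[
t_1\dot\Psi_s=\Big(1+\frac32b'\Big)(\psi_0-\varphi_0)+b'(v-\psi_0)
+b'(\bar\psi-\psi_0)+\Big(1-\frac{b'}2\Big)(\psi_{t_1}-\psi_0).
\]
The last two terms add up to $\int_0^{t_1}\zeta(\tau)\dot\psi_\tau\,d\tau$, where
\[
\zeta(\tau)=1+b'\Big(\frac12-\frac\tau{t_1}\Big).
\]
Note that $0<\zeta\le2$ and that $\zeta$ has mean $1$ on $[0,t_1]$. Since $0<1+3b'/2\le1+2\ep$, it follows from \eqref{gam}, \eqref{h1} and \eqref{h2} that
\begin{equation}\label{dot}
\dot\Psi_s\le\log\big(1+\Lambda^{-1}\tr\omega_v\big)+\frac1{t_1}\int_0^{t_1}\zeta\dot\psi_\tau\,d\tau+CM .
\end{equation}

Set $\chi=t_1^{-1}\int_0^{t_1}\zeta\chi_\tau\,d\tau$. Then $\chi\le L\omega$ by \eqref{L}, and the concavity of $\log\det$ together with \eqref{flow} gives
\[
\log\frac{\chi^n}{\omega^n}\ge\frac1{t_1}\int_0^{t_1}\zeta\dot\psi_\tau\,d\tau .
\]
By \eqref{pos} we have $\theta_s+dd^c\Psi_s\ge\frac b2(\omega_v+\chi)$. Also
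\[
(\omega_v+\chi)^n\ge(1+\tr_\chi\omega_v)\chi^n\ge e^{-C_2M}\big(1+\Lambda^{-1}\tr\omega_v\big)\chi^n .
\]
Comparing this with \eqref{dot}, for $0<s<t_1$ we obtain
\[
\dot\Psi_s\le\log\frac{(\theta_s+dd^c\Psi_s)^n}{\omega^n}+C_3M-n\log b .
\]
Thus $\Psi_s-\int_0^s(C_3M-n\log b)\,ds'$ is a subsolution of \eqref{flow}, continuous on $X\times[0,t_1]$, with initial value $\varphi_0$. It lies below $\varphi_s$, and since $\int_0^{t_1}|\log b|\,ds\le Ct$, we get \eqref{low}.

By \eqref{up}, \eqref{low} and the maximum principle,
\begin{equation}\label{close}
|\varphi_s-\psi_s|\le CMt,\qquad |\varphi_s|\le CM,\qquad t_1\le s\le t .
\end{equation}
Let $\kappa_1\le\dots\le\kappa_n$ be the eigenvalues of $\chi_s$ with respect to $\omega_s$. Then $\omega_s\le L\omega/\kappa_1$. Since $\kappa-1-\log\kappa\ge0$ for $\kappa>0$,
\[
\Box(\varphi_s-\psi_s)=\sum_p(\kappa_p-1-\log\kappa_p)\ge-1-\log\kappa_1
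\ge\log\tr\omega_s-\log L-C .
\]
Following \cite{ST,SzT}, we multiply $Q$ by a time factor and consider
\[
H=(s-t_1)Q-(\varphi_s-\psi_s)
\]
on $X\times[t_1,t]$. By \eqref{QP} and \eqref{close},
\[
\Box H\le Q+C-\log\tr\omega_s+\log L\le\log L+CM,
\]
and $H\le CMt$ for $s=t_1$. Therefore $H\le\ep t\log L+CMt$ for $s=t$. Using \eqref{close} again and dividing by $\ep t$, we find $\log\tr\omega_t\le\log L+CM$. This is the upper bound in \eqref{est}.

At a maximum point of $P+\log(s-t_1)$ on $X\times(t_1,t]$, the second inequality in \eqref{QP} gives $(s-t_1)\tr_{\omega_s}\omega\le C$. By \eqref{close} it follows that $\ep t\tr_{\omega_t}\omega\le e^{CM}$. This is the lower bound in \eqref{est}, and the claim is proved.

\medskip
Now let $T$ be arbitrary, with $\sup_X\varphi_0=0$. It is enough to find, for every large $j$, functions $\psi_0$ and $v$ satisfying \eqref{h1} and \eqref{h2} with $\varphi_0^j$ in place of $\varphi_0$, where $M$ and $\Lambda$ are those of $T$ and $C_1$ does not depend on $j$. Then the $\varphi_t^j$ are uniformly bounded by \eqref{close}, and \eqref{est} passes to the limit in the sense of currents.

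Since $\int_XT\wedge\omega^{n-1}=\int_X\omega^n$, Fubini's theorem gives $\mu_T(r)\ge r^2/C$. Thus $r^2\le Ct$, and by decreasing $t_0$ we can make $r$ as small as we wish.

Cover $X$ by finitely many open sets $U_l$, each relatively compact in a coordinate ball on which $\omega=dd^ch_l$. The estimates below hold on a fixed neighborhood of $\bar U_l$. We fix $l$ for the moment and write $\Delta=\sum\partial_p\partial_{\bar p}$ and $B_\rho(x)$ for the Laplacian and the balls in these coordinates. For the plurisubharmonic function $u=h_l+\varphi_0$ put
\[
\lambda(x,\rho)=\frac{\rho^2}n\Av_{B_\rho(x)}\Delta u .
\]
This is the derivative with respect to $\log\rho^2$ of the mean of $u$ over $\partial B_\rho(x)$, and it is nondecreasing in $\rho$. We choose the coordinate balls so that $\omega$ is sufficiently close to the Euclidean form on them, depending on $\ep$. Then for some $\rho_0\in[r/2,r]$ we have $B_{\rho_0}(x)\subset B(x,r)$ and
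\begin{equation}\label{lam}
\lambda(x,\rho)\le(1+\ep)\mu_T(r)\le(1-\ep)\gamma,\qquad \rho\le\rho_0 .
\end{equation}

Fix a smooth radial probability density supported in the unit ball and positive on $\bar B_{1/2}(0)$. Let $u_k$ be the corresponding regularization of $u$ at scale $\rho_k=2^{-k}\rho_0$. The $u_k$ are smooth, plurisubharmonic and decrease to $u$. They satisfy
\[
\Delta u_0\le C\Lambda,\qquad
0\le u_k-u_{k+1}\le\lambda(\cdot,\rho_k)\log4,\qquad
\lambda(\cdot,\rho_k)\le C\rho_k^2\Delta u_{k-1},
\]
the last inequality for $k\ge1$. By Dini's lemma, if $j$ is large and then $N=N(j)$ is large, we have on every $U_l$
\begin{equation}\label{dini}
u_N-t\le h_l+\varphi_0^j\le u_0+t .
\end{equation}

Define
\[
w=\sum_{k=0}^Nc_ku_k,\qquad c_k=4^{-\ep k}\Big/\sum_{k'=0}^N4^{-\ep k'},\qquad \Theta=\frac{\Delta w}\Lambda .
\]
By \eqref{lam},
\begin{equation}\label{w}
0\le u_0-w\le Ct\sum_kkc_k\le Ct .
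\end{equation}
We have $\Delta u_{k-1}\le C4^{\ep k}\Theta\Lambda$ for $1\le k\le N$. So there are two bounds for the increments:
\[
u_k-u_{k+1}\le(1-\ep)\gamma\log4,\qquad
u_k-u_{k+1}\le Ct\,\Theta\,4^{-(1-\ep)k}\quad(1\le k\le N).
\]
At a given point let $k_0$ be the least positive integer with $4^{(1-\ep)k_0}\ge1+\Theta$. We use the first bound for $k<k_0$ and the second for $k\ge k_0$, and get
\begin{equation}\label{depth}
u_0-u_N\le\gamma\log(1+\Theta)+Ct .
\end{equation}

It remains to glue the functions $f_l=u_0-h_l$ and $g_l=w-h_l$ obtained in different charts. Since $\varphi_0\le0$, we have $|f_l|\le CM$. On an overlap, $h_{l'}+\varphi_0\le h_{l'}+f_l$. The right-hand side is smooth and its complex Hessian lies between $0$ and $C\Lambda\omega$, so regularizing it at scale $\rho_0$ in the chart $l'$ increases it by at most $Cr^2\Lambda=Ct$. Hence $f_{l'}\le f_l+Ct$. By symmetry, \eqref{w} and the interior gradient estimate for the Poisson equation on balls of radius $r$,
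\begin{equation}\label{overlap}
|f_l-f_{l'}|\le Ct,\qquad|g_l-g_{l'}|\le Ct,\qquad|\nabla(f_l-f_{l'})|\le Ct/r .
\end{equation}

Take $\eta_l\in C_0^\infty(U_l)$ with $\sum\eta_l^2=1$ and, as in \cite{D}, put
\[
f=t\log\sum_l\eta_l^2e^{f_l/t},\qquad g=t\log\sum_l\eta_l^2e^{g_l/t}.
\]
Both functions differ from $f_l$ by at most $Ct$ on $U_l$. The weights $p_l=\eta_l^2e^{(f_l-f)/t}$ add up to $1$ and satisfy $p_l\le C\eta_l^2$. On a dense open set we have
\[
\omega+dd^cf=\sum_lp_l(\omega+dd^cf_l)+t\sum_lp_l\,dd^c\log\eta_l^2
+\frac t2\sum_{l,l'}p_lp_{l'}\,\frac i2\partial\xi_{ll'}\wedge\bar\partial\xi_{ll'},
\]
where $\xi_{ll'}=(f_l-f_{l'})/t+\log(\eta_l^2/\eta_{l'}^2)$ and only indices with $\eta_l,\eta_{l'}\ne0$ appear. The second term lies between $-Ct\omega$ and $Ct\omega$. By \eqref{overlap} the third lies between $0$ and $C\Lambda\omega$. The same formula holds for $g$, with weights $q_l=\eta_l^2e^{(g_l-g)/t}$ and a nonnegative third term. By continuity, on all of $X$,
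\[
-C_4t\omega\le\omega+dd^cf\le C\Lambda\omega,\qquad
\omega+dd^cg\ge\sum_lq_l(\omega+dd^cg_l)-C_4t\omega .
\]

Finally, assume that $(C_4+1)t_0\le1/2$ and set
\[
\psi_0=\big(1-(C_4+1)t\big)f,\qquad v=\big(1-(C_4+1)t\big)g .
\]
These functions are strictly $\omega$-plurisubharmonic and differ from $f_l$ by at most $CMt$ on $U_l$. Thus \eqref{h1} holds, and the left inequality in \eqref{h2} follows from \eqref{dini}. We also have
\[
\omega_v\ge\frac12\sum_lq_l(\omega+dd^cg_l).
\]
At a given point choose $l$ with the largest $q_l$. In this chart $\Theta\le C\Lambda^{-1}\tr\omega_v$, so \eqref{dini} and \eqref{depth} give
\[
\psi_0-\varphi_0^j\le u_0-u_N+CMt\le\gamma\log\big(1+\Lambda^{-1}\tr\omega_v\big)+CMt .
\]
This is the right inequality in \eqref{h2}, and the proof is complete. \qed

\section*{Proofs of Theorem \ref{conv} and the Corollary}

Constants may now depend on the oscillation of $\varphi_0$. We normalize $\sup_X\varphi_0=0$, so that the $\varphi_0^j$ are uniformly bounded for large $j$. Choose $K$ with $K\omega-\Ric(\omega)\ge\omega$. For $Ks\le1$ we have
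\[
\theta_s+(1-Ks)dd^c\varphi_0^j\ge s\omega ,
\]
and so $(1-Ks)\varphi_0^j+ns\log s-Cs$ is a subsolution of \eqref{flow}. Therefore
\[
\varphi_t-\varphi_0\ge-Ct\log(1/t).
\]
On the other hand, for $B=B(x,2r)$ the inequality between the arithmetic and geometric means and Jensen's inequality give
\[
\Av_B\dot\varphi^j_s\le n\log\frac{\int_X\theta_s\wedge\omega^{n-1}}{\int_B\omega^n}\le C\log\frac1r .
\]
Integrating in $s$, letting $j\to\infty$ and using the lower bound, we get
\[
\Av_B|\varphi_t-\varphi_0|\le Ct\log\frac1{rt}.
\]
Take a cutoff function $0\le\eta\le1$ supported in $B$, equal to $1$ on $B(x,r)$, with $|dd^c\eta|\le C/r^2$. Theorem \ref{conv} follows if we test the identity
\[
T=\omega_t+t\Ric(\omega)-dd^c(\varphi_t-\varphi_0)
\]
against $\eta\,\omega^{n-1}$. \qed

\medskip
If $\varphi_0\in C^\alpha$, then in local coordinates $\varphi_0$ differs from an affine function by at most $Cr^\alpha$ on $B$. Testing $T$ against $\eta\,\omega^{n-1}$ gives $\mu_T(r)\le C_5r^\alpha$. We obtain \eqref{hol} from Theorem \ref{main} with $\delta=1/2$ and $r=(t/2C_5)^{1/\alpha}$.

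Conversely, if the upper bound in \eqref{hol} holds, then Theorem \ref{conv} with $t=r^\alpha$ gives $\mu_T(r)\le Cr^\alpha\log(1/r)$. For every $\beta<\alpha$ the Laplacian of $\varphi_0$ is thus a measure with total variation $O(r^{2n-2+\beta})$ on balls of radius $r$. By the standard estimates for Green potentials, $\varphi_0\in C^\beta$ for all such $\beta\ne1$, and hence for all $\beta<\alpha$. \qed

\end{document}
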